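# Electrodynamics of vortices in quasi-two-dimensional Bose gases at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality between superfluid vortices and electrodynamics is usually derived for a field that is differentiable in time. A thermal reservoir removes this property, since damping comes with white noise. We extend the duality to the stochastic projected Gross-Pitaevskii equation, including interactions, a time-dependent trap, rotation, and both reservoir processes. Maxwell's equations hold with probability one and with integer charges, also when vortex pairs appear or annihilate. We then determine the fluctuations of the dual electric current. The mean-square change of the vortex charge in a short time $\tau$ grows as $\tau\ln(1/\tau)$, and we give its exact coefficient in and out of equilibrium. Hence no point-vortex Langevin model with bounded coefficients reproduces the current at short times. The duality also extends to spinor gases, where the logarithm is absent.

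## I. Introduction

Quantized vortices control much of the behavior of a planar superfluid. Their unbinding destroys superfluidity [1,2], they are left behind when a gas is cooled through condensation [3], and their annihilation converts flow into sound [4]. In each case the number of vortices changes, often in the presence of a thermal cloud.

Electrodynamics provides a natural language for these processes, with vortices as charges and phonons as photons. This duality goes back to Popov [5] and to the theory of helium films [6], and was developed for nearly uniform condensates in Refs. [7,8]. Shinn and del Campo [9] formulated it for an inhomogeneous, time-dependent density with dissipation or rotation, beyond the point-vortex model (PVM). A closed nonlinear version with point charges has been used to study turbulence [10], with pair creation and annihilation imposed by separate rules. Dual theories that include fluctuations have been built for phase and rotor models and for hydrodynamics [11–14].

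However, these constructions do not cover the microscopic field of a warm Bose gas, which obeys the stochastic projected Gross-Pitaevskii equation (SPGPE) [15,16]. Reference [9] cites this equation as a source of dissipation, but its derivation requires the time derivative of the superfluid velocity, which does not exist when noise is present. The same applies to the Halperin-Mazenko defect current [18–20]. The usual alternative treats vortices as Brownian particles [6,17], which leaves out the cores where pairs form.

In this paper, we derive the duality directly from the SPGPE, with no point-vortex, Gaussian, or weak-noise approximation. All dual fields are fixed by the wavefunction, whereas Ref. [9] leaves a magnetization free. The equations are collected in Table II. We then show that the dual current is rougher than white noise by exactly one logarithm [Eq. (18)]. We obtain the corresponding law for an isolated gas [Eq. (21)] and treat spinor gases, an extension proposed in Ref. [9].

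Two earlier lines of work are close to the logarithmic law. In Gaussian fields, the vortex velocity is known to have a heavy-tailed distribution [20,21]. In probability theory, degenerate zeros are known to limit the differentiability of nodal volumes as functionals of a Gaussian field [24,25]. To our knowledge, neither the logarithmic law nor its coefficient for an interacting gas has been given before.

## II. Stochastic dynamics of a quasi-2D Bose gas and the continuity equation

We set $\hbar=M=k_B=1$ and write $\boldsymbol a\times\boldsymbol b=a_xb_y-a_yb_x$ for two vectors in the plane. The symbol $\circ$ marks a Stratonovich differential, and a delta function of a complex argument is two-dimensional. Test functions $f$ and test vector fields $\boldsymbol X$ are real, smooth, and compactly supported.

**Table I.** Frequently used symbols.

| Symbol | Definition |
|---|---|
| $\mathcal C$, $\mathcal P$ | Space of retained modes and its projector |
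| $\Vert\psi\Vert$ | $L^2$ norm on $\mathcal C$ |
| $n$, $\boldsymbol j$, $\boldsymbol v_s$ | $\vert\psi\vert^2$, $\mathrm{Im}(\psi^*\nabla\psi)$, and $\boldsymbol j/n$ |
| $\mathsf J$ | Real $2\times2$ Jacobian matrix of $\boldsymbol r\mapsto\psi(\boldsymbol r)$ |
| $\boldsymbol r_j$, $q_j$ | Zeros of $\psi$ and their winding numbers |
| $Q_f$ | Weighted vortex charge $\sum_jq_jf(\boldsymbol r_j)$ |
| $\boldsymbol e$, $\partial_\perp$ | $(\cos\varphi,\sin\varphi)$ and the derivative along $\boldsymbol e_z\times\boldsymbol e$ |

### A. Equation of motion

The field belongs to a finite-dimensional space $\mathcal C$ spanned by orthonormal modes $\phi_k$. We allow either standard choice: plane waves on a torus, or oscillator eigenfunctions in the plane. We require that $\mathcal C$ contain the lowest mode and one first excitation along each axis. Then the two evaluation maps

$$\psi\mapsto\big(\psi(\boldsymbol r),\nabla\psi(\boldsymbol r)\big)\in\mathbb C^3,\qquad \psi\mapsto\big(\psi(\boldsymbol r),\psi(\boldsymbol r')\big)\in\mathbb C^2\quad(\boldsymbol r\ne\boldsymbol r')\tag{1}$$

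are onto. Let

$$\mathcal L=-\tfrac12\nabla^2+\tfrac i2(\boldsymbol u\cdot\nabla+\nabla\cdot\boldsymbol u)+V+gn,\qquad g\ge0 .\tag{2}$$

Here $V(\boldsymbol r,t)$ is the trap and $\boldsymbol u(\boldsymbol r,t)$ is the velocity of the frame, for example $\boldsymbol\Omega\times\boldsymbol r$. Both are smooth, with derivatives of at most polynomial growth. The SPGPE reads [15,16]

$$d\psi=\mathcal P\big\{[-i\mathcal L+\gamma(\mu-\mathcal L)-iV_\varepsilon]\psi\,dt+dW+i\psi\circ dU\big\}.\tag{3}$$

The complex noise obeys $\langle dW(\boldsymbol r)dW^*(\boldsymbol r')\rangle=2\gamma T\sum_k\phi_k(\boldsymbol r)\phi_k^*(\boldsymbol r')\,dt$ and $\langle dW\,dW\rangle=0$. Energy damping enters through $V_\varepsilon=-\varepsilon*\nabla\cdot\boldsymbol j$ and an independent real noise with $\langle dU(\boldsymbol r)dU(\boldsymbol r')\rangle=2T\varepsilon(\boldsymbol r-\boldsymbol r')dt$. The kernel $\varepsilon$ may be zero. Unless stated otherwise, $\gamma,T>0$, and the initial value of $\|\psi\|$ has finite moments of all orders.

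Viewing $\mathcal C$ as a real Euclidean space, Eq. (3) is an Itô equation

$$d\psi=b\,dt+S\,d\beta,\qquad \Sigma:=SS^{\mathsf T}\ge\gamma T,\tag{4}$$

where $\beta$ is a finite-dimensional Brownian motion and $b$, $S$ are polynomial in $\psi$. The Hamiltonian and energy-damping terms conserve $\|\psi\|$, and $\mathrm{Re}\int\psi^*(\mu-\mathcal L)\psi\le C\|\psi\|^2$. Itô's formula then keeps all moments bounded on finite time intervals. As shown in Appendix A, the probability density $p_t$ is smooth and positive for $t>0$, and for every $l$

$$p_t(\psi)+\|\nabla p_t(\psi)\|\le C_l(1+\|\psi\|)^{-l},\tag{5}$$

uniformly on compact intervals of $t>0$. Throughout, constants may depend on the cutoff and on the test function.

### B. Continuity equation

Let $dR:=d\psi+i\mathcal L\psi\,dt$ collect the effects of the reservoir and the projector. The Stratonovich chain rule gives

$$dn+\nabla\cdot(\boldsymbol j-n\boldsymbol u)\,dt=2\,\mathrm{Re}(\psi^*\circ dR).\tag{6}$$

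## III. Vortex quantization

We first show that the velocity is integrable for every field, however degenerate its zeros. Write $\psi=\sqrt n\,e^{i\theta}$, and set $\boldsymbol v_s=0$ where $\psi=0$. On a line parallel to an axis, the equation $\mathrm{Im}(e^{-i\alpha}\psi)=0$ is polynomial or trigonometric of bounded degree. It therefore has at most $m_0$ solutions, with $m_0$ fixed by $\mathcal C$, unless $\theta$ is piecewise constant on that line. Integrating the number of solutions over $\alpha\in[0,\pi)$ bounds the variation of $\theta$ by $\pi m_0$. For every square of side $L$ it follows that

$$\int_{\rm square}|\boldsymbol v_s|\,d^2r\le2\pi m_0L.\tag{7}$$

Next, with probability one, $\psi$ has finitely many zeros at all $t>0$. By Eq. (1), the pairs $(\psi,\boldsymbol r)$ with $\psi(\boldsymbol r)=0$ and $\det\mathsf J(\boldsymbol r)=0$ form a semialgebraic set of dimension $\dim\mathcal C-1$, where dimensions are real. An infinite zero set contains a curve, and every zero on that curve is degenerate. The fields with infinitely many zeros thus form a semialgebraic set of codimension at least two [26]. Such a set is a finite union of submanifolds of codimension at least two, which a nondegenerate diffusion does not hit [27].

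As in Ref. [9], define the effective displacement field $\boldsymbol D=\boldsymbol v_s\times\boldsymbol e_z/2\pi$. Then, as distributions,

$$\nabla\cdot\boldsymbol D=\rho_v:=\sum_jq_j\,\delta(\boldsymbol r-\boldsymbol r_j),\qquad q_j\in\mathbb Z.\tag{8}$$

Indeed, $\nabla\cdot\boldsymbol D$ vanishes away from the zeros. A test function equal to one near $\boldsymbol r_j$ measures the winding number. A test function that vanishes at $\boldsymbol r_j$ can be cut off at a radius $L$ with a bounded gradient, so its contribution tends to zero by Eq. (7). Equation (7) also shows that $\boldsymbol D$ is continuous in time in $L^1_{\rm loc}$.

## IV. The connection between vortices in a thermal Bose gas and electrodynamics

The Ampère-Maxwell law requires more care, because it involves the change of the phase near a zero. We start from a smooth version of the defect density of Refs. [18–20], in the spirit of Ref. [22]. A stochastic evolution equation for the Jacobian appears in Ref. [23].

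Let $F$ be smooth and nondecreasing, with $F=0$ near $0$ and $F=1$ on $[1,\infty)$. For $a>0$, put $F_a=F(n/a^2)$ and $\chi_a(\psi)=F'(n/a^2)/\pi a^2$. The function $\chi_a$ has unit integral over the complex plane. Define

$$\begin{aligned}\boldsymbol D_a&=F_a\boldsymbol D,&H_a\,dt&=\frac{1}{2\pi}\mathrm{Im}\Big(\frac{F_a}{\psi}\circ d\psi\Big),\\ \rho_a&=\chi_a\det\mathsf J,&\boldsymbol X\cdot\boldsymbol J_a\,dt&=\mathrm{Im}\big[\chi_a\,(\boldsymbol X\times\nabla\psi)^*\circ d\psi\big].\end{aligned}\tag{9}$$

The smooth one-form $F_a\,d\theta/2\pi$ on the complex plane has exterior derivative $\chi_a\,d(\mathrm{Re}\,\psi)\wedge d(\mathrm{Im}\,\psi)$. Pulling this identity back to spacetime with the Stratonovich chain rule yields

$$\nabla\cdot\boldsymbol D_a=\rho_a,\qquad d\boldsymbol D_a+\boldsymbol J_a\,dt=\nabla\times(H_a\boldsymbol e_z)\,dt.\tag{10}$$

These equations hold for every $a$. They also hold for any smooth deterministic evolution, which is the setting of Ref. [9].

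The regularization can be removed. For $0<t_1<t_2$, the limits

$$\begin{aligned}\mathcal H[f]&=\lim_{a\to0}\int_{t_1}^{t_2}\!dt\int d^2r\,fH_a,\\ \mathcal J[\boldsymbol X]&=\lim_{a\to0}\int_{t_1}^{t_2}\!dt\int d^2r\,\boldsymbol X\cdot\boldsymbol J_a\end{aligned}\tag{11}$$

exist in probability, uniformly for $t_1,t_2$ in a compact interval (Appendix B). They define $H$ and $\boldsymbol J$. For each $\boldsymbol X$, with probability one and for all $0<t_1<t_2$,

$$\int d^2r\,\boldsymbol X\cdot[\boldsymbol D(t_2)-\boldsymbol D(t_1)]+\mathcal J[\boldsymbol X]=\mathcal H[\nabla\times\boldsymbol X].\tag{12}$$

Choosing $\boldsymbol X=\nabla f$ gives $Q_f(t_2)-Q_f(t_1)=\mathcal J[\nabla f]$. The vortex charge is therefore locally conserved, including across pair creation and annihilation.

To complete the duality, define

$$B=-2\pi n,\qquad \boldsymbol E=2\pi(\boldsymbol j-n\boldsymbol u)\times\boldsymbol e_z,\qquad J_m\,dt=4\pi\,\mathrm{Re}(\psi^*\circ dR).\tag{13}$$

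Equation (6) then becomes Faraday's law. The magnetic current $J_m$ is due only to the reservoir and the projector. Away from the zeros, the constitutive relations are

$$\begin{aligned}\boldsymbol E&=-2\pi B\boldsymbol D+B\,\boldsymbol u\times\boldsymbol e_z,\\ 2\pi H\,dt&=-\Big[V+gn+\frac{v_s^2}{2}-\boldsymbol u\cdot\boldsymbol v_s-\frac{\nabla^2\sqrt n}{2\sqrt n}\Big]dt+\mathrm{Im}\Big(\frac1\psi\circ dR\Big).\end{aligned}\tag{14}$$

For $dR=0$, $\boldsymbol u=0$, and constant $V$, one recovers the known conservative duality [7,10], up to normalization.

**Table II.** Effective Maxwell's equations for the SPGPE.

| Equation | Reference |
|---|---|
| $\nabla\cdot\boldsymbol D=\rho_v$ | Eq. (8) |
| $d\boldsymbol D+\boldsymbol J\,dt=\nabla\times(H\boldsymbol e_z)\,dt$ | Eq. (12) |
| $\nabla\cdot(B\boldsymbol e_z)=0$ | Planar geometry |
| $dB+(\nabla\times\boldsymbol E)\,dt=-J_m\,dt$ | Eqs. (6) and (13) |

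## V. The current carried by vortices

We now check that $\boldsymbol J$ describes the motion of the vortices. Suppose that all zeros in the support of $\boldsymbol X$ are simple during some time interval. They are then smooth functions of $\psi$, with $q_j=\mathrm{sgn}\det\mathsf J$ and $\circ\, d\boldsymbol r_j=-\mathsf J^{-1}\circ d\psi(\boldsymbol r_j)$.

The spatial integral of $\boldsymbol X\cdot\boldsymbol J_a\,dt$ is a one-form on $\mathcal C$. It equals the average, with weight $\chi_a(z)$, of $\sum_jq_j\boldsymbol X\cdot d\boldsymbol r_j$ evaluated on the solutions of $\psi=z$. By the implicit function theorem, it converges in $C^1$ on compact sets of fields with simple zeros. On such an interval, therefore,

$$\mathcal J[\boldsymbol X]=\sum_jq_j\int\boldsymbol X(\boldsymbol r_j)\circ d\boldsymbol r_j .\tag{15}$$

Equation (11) continues this expression through the times at which zeros merge.

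Let $K(\boldsymbol r)=\sum_k|\phi_k(\boldsymbol r)|^2$ be the local density of modes. For $\varepsilon=0$, the instantaneous covariance of a vortex displacement is

$$d\boldsymbol r_j\otimes d\boldsymbol r_j=\gamma TK\,(\mathsf J^{\mathsf T}\mathsf J)^{-1}dt.\tag{16}$$

It diverges as a zero becomes degenerate. We next determine the effect of this divergence on the current.

## VI. Temporal change of the vortex charge

The longitudinal current is measured by the increments of

$$Q_f=\sum_jq_jf(\boldsymbol r_j)=-\int d^2r\,\nabla f\cdot\boldsymbol D,\tag{17}$$

which require only the vortex positions in two snapshots. The second expression defines $Q_f$ for every $\psi$, and Eq. (7) shows that it is bounded on $\mathcal C$.

### A. Case 1: gas coupled to a reservoir

For every $t>0$, as $\tau\to0$,

$$\boxed{\big\langle[Q_f(t+\tau)-Q_f(t)]^2\big\rangle=\tau\ln\frac1\tau\int d^2r\,\nabla f\cdot\mathsf A\,\nabla f+O(\tau).}\tag{18}$$

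The tensor $\mathsf A(\boldsymbol r,t)$ is the equal-time, one-point average

$$\mathsf A=\frac12\int_0^{2\pi}d\varphi\;\boldsymbol e\otimes\boldsymbol e\;\big\langle\delta(\psi)\,\delta(\boldsymbol e\cdot\nabla\psi)\,\mathcal V_{\boldsymbol e}\big\rangle_t ,\tag{19}$$

where $\mathcal V_{\boldsymbol e}\,dt$ is the variance of $\mathrm{Im}[(\partial_\perp\psi)^*d\psi]$ at a given field. The derivation is in Appendices C and D. The noise $dW$ contributes

$$\mathcal V_{\boldsymbol e}=\gamma TK\,|\partial_\perp\psi|^2,\tag{20}$$

and energy damping adds a nonnegative term. Since $p_t>0$, the tensor $\mathsf A$ is positive definite at every point.

The two delta functions in Eq. (19) select a degenerate zero, generically a pair about to open or close along $\boldsymbol e$. This suggests a picture, which the derivation does not use. The pair separation behaves as $\sqrt x$, where $x$ is a diffusing coordinate in $\mathcal C$. The variance rate of the separation is then proportional to $1/x$, and its average is cut off at $x\sim\sqrt\tau$.

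### B. Case 2: isolated gas

The logarithm does not require white noise. Let $\gamma=\varepsilon=0$, and draw the initial field from a smooth density that decays faster than any power, such as a Gibbs or Gaussian Wigner distribution. Appendix D shows that

$$\lim_{\tau\to0}\frac{\langle[Q_f(t+\tau)-Q_f(t)]^2\rangle}{\tau^2\ln(1/\tau)}=\int d^2r\int_0^{2\pi}\!d\varphi\,(\boldsymbol e\cdot\nabla f)^2\Big\langle\delta(\psi)\,\delta(\boldsymbol e\cdot\nabla\psi)\,\big(\mathrm{Im}[(\partial_\perp\psi)^*\partial_t\psi]\big)^2\Big\rangle_t.\tag{21}$$

Whenever the right-hand side is nonzero, the current $\int\nabla f\cdot\boldsymbol J\,d^2r$ cannot have a locally bounded mean square.

### C. Relation to Ohm's law and the damped point-vortex model

Suppose that a model gives $dQ_f=c\,dt+dM$, where $M$ is a martingale, possibly with jumps. If $\langle c^2\rangle$ and the mean variance rate of $M$ are bounded, the left-hand side of Eq. (18) is $O(\tau)$. This class includes the Langevin PVM [6,17] with bounded drift and mobility and a bounded vortex number, even with pairs added and removed at a finite rate. It also includes Ohm's law with white Johnson-Nyquist noise. By Eq. (18), no such model is exact for the SPGPE, at any $T>0$.

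In a stationary state, define the longitudinal vortex conductivity at imaginary frequency $i\nu$ by the Kubo formula,

$$\sigma_v(i\nu):=\frac{\nu^2\int_0^\infty d\tau\,e^{-\nu\tau}\langle[Q_f(\tau)-Q_f(0)]^2\rangle}{2T\int|\nabla f|^2}.$$

Equation (18) and the boundedness of $Q_f$ give, for $\nu\to\infty$,

$$\sigma_v(i\nu)=\frac{\int\nabla f\cdot\mathsf A\nabla f}{2T\int|\nabla f|^2}\,\ln\nu+O(1).\tag{22}$$

The models above give a bounded conductivity instead.

## VII. Spinor gases

Let $\psi$ have $N\ge2$ components, each in $\mathcal C$ and each with its own noise $dW$. We allow any phase-invariant quartic interaction with nonnegative energy that enters $\mathcal L$ as a Hermitian matrix potential. Equations (4)–(6) then remain valid, with $n=\psi^\dagger\psi$ and $\boldsymbol j=\mathrm{Im}(\psi^\dagger\nabla\psi)$.

The fields that vanish at some point form a set of codimension $2N-2\ge2$. Hence $n>0$ everywhere for all $t>0$, with probability one, and no regularization is needed. The one-form $\mathrm{Im}(\psi^\dagger d\psi)/2\pi n$ has exterior derivative

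$$\omega(\xi,\xi')=\frac1{\pi n}\,\mathrm{Im}\Big[\xi^\dagger\Big(1-\frac{\psi\psi^\dagger}{n}\Big)\xi'\Big].\tag{23}$$

The argument leading to Eq. (10) gives all of Table II with

$$\rho_v=\omega(\partial_x\psi,\partial_y\psi),\qquad \boldsymbol X\cdot\boldsymbol J\,dt=\omega(\boldsymbol X\times\nabla\psi,\circ\, d\psi),\qquad H\,dt=\mathrm{Im}\Big(\frac{\psi^\dagger}{2\pi n}\circ d\psi\Big).$$

Gauss's law is now the Mermin-Ho relation [28]. For $Q_f=\int f\rho_v$, Appendix D gives

$$\big\langle[Q_f(t+\tau)-Q_f(t)]^2\big\rangle=O(\tau).\tag{24}$$

The logarithm is thus specific to the scalar gas, whose cores are empty.

## VIII. Example: homogeneous ideal Bose gas

Consider a square torus with a set of modes that has the symmetry of the square, and let $g=V=\varepsilon=0$ and $\boldsymbol u=0$. A centered Gaussian state with independent circular modes and symmetric occupations remains of this form, also under a ramp $\mu(t)$. This describes the linear stage of a quench.

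At a given point, $\psi$, $\boldsymbol e\cdot\nabla\psi$, and $\partial_\perp\psi$ are independent circular Gaussians with variances $\bar n$, $\bar b$, and $\bar b$. Therefore $\langle\delta(\psi)\delta(\boldsymbol e\cdot\nabla\psi)|\partial_\perp\psi|^2\rangle=1/\pi^2\bar n$, and

$$\mathsf A=\frac{\gamma TK}{2\pi\bar n}\,\mathbb 1 .\tag{25}$$

The vortex density $\bar b/2\pi\bar n$ drops out, whereas independent Brownian vortices would give a coefficient proportional to it. In equilibrium, the prefactor in Eq. (25) is $\gamma/2\pi$ times the harmonic mean of $k^2/2-\mu$ over the modes.

For the isolated gas, $\partial_t\psi$ conditioned on $\psi=0$ is independent of $\nabla\psi$ and has variance $\bar n\,\Delta_E^2$. Here $\Delta_E^2$ is the variance of $k^2/2$ weighted by the occupations. The right-hand side of Eq. (21) becomes

$$\frac{\Delta_E^2}{2\pi}\int d^2r\,|\nabla f|^2 .\tag{26}$$

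As a consistency check, consider the Gaussian formula of Refs. [18,19]. For a real isotropic normalized correlation $c(h,\tau)$ at separation $h$, the charge correlation is $(4\pi^2h)^{-1}\partial_h[(\partial_hc)^2/(1-c^2)]$. Inserting $1-c^2\simeq(\bar bh^2+2\gamma TK\tau)/\bar n$ and taking the second spatial moment reproduces Eq. (25).

## IX. Conclusion

We have extended the duality between vortices and electrodynamics to scalar and spinor Bose gases coupled to a thermal reservoir. The dual equations hold along individual realizations and need no separate rule for pair creation or annihilation. In a scalar gas, these events give the current a logarithmic anomaly whose coefficient is an equal-time average. It can be tested by tracking vortices in classical-field simulations at several sampling intervals.

The results concern a fixed cutoff, and Eqs. (18) and (21) are short-time statements. They do not determine the low-frequency mutual friction, and they are compatible with a Langevin description at longer times [17]. The crossover between these regimes remains open, as does the behavior of other defects, such as monopoles and vortex lines.

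## Appendix A: Derivation of Eq. (5)

The law of $\psi(t)$ solves $\partial_tp=\frac12\partial_i\partial_j(\Sigma_{ij}p)-\partial_i(b_ip)$. This equation is parabolic with smooth coefficients, so $p_t$ is smooth for $t>0$. It is positive by the strong maximum principle.

Fix $(\psi_0,t_0)$ and let $R=1+\|\psi_0\|$. Substitute

$$\psi=\psi_0+L\,\Sigma(\psi_0,t_0)^{1/2}y,\qquad t=t_0+L^2s,\qquad L=cR^{-k}.$$

We have $\Sigma\ge\gamma T$, and all derivatives of the coefficients grow at most polynomially. We can thus choose $k$ large and $c$ small so that three properties hold for $|y|,|s|\le1$:

1. $\|\psi-\psi_0\|\le1$ and $t\ge t_0/2$.
2. The rescaled matrix $\Sigma$ lies between $1/2$ and $2$.
3. The rescaled coefficients and their derivatives up to a fixed order are bounded independently of $\psi_0$.

Interior parabolic estimates [29] bound $p$ and $\nabla_yp$ at the center by $C\int p\,dy\,ds$. In the original variables, $p+\|\nabla p\|$ is therefore at most a fixed power of $R$ times $\sup_t\mathrm{Prob}(\|\psi(t)\|\ge\|\psi_0\|-1)$. The moment bounds give Eq. (5).

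## Appendix B: Existence of the limits in Eq. (11)

Fix a large integer $l_0$. For a weight $w\ge0$ on $\mathcal C$, write

$$\langle\,\cdot\,\rangle_w=\int d\psi\,w\,(\cdot),\qquad |w|_*=\sup\,(1+\|\psi\|)^{l_0}(w+\|\nabla w\|).$$

Let $w_0=(1+\|\psi\|^2)^{-l_0/2}$. For $\boldsymbol r'=\boldsymbol r+h\boldsymbol e$, define

$$\ell\psi=[\psi(\boldsymbol r')-\psi(\boldsymbol r)]/h,\tag{B1}$$

which extends smoothly to $\boldsymbol e\cdot\nabla\psi$ at $h=0$. By Eq. (1), there is $h_0>0$ such that $\psi\mapsto(\psi(\boldsymbol r),\ell\psi)$ is onto, uniformly for $0\le h\le h_0$ and $\boldsymbol r$ in a compact set.

Under $w_0$, the pair $(z,\xi)=(\psi(\boldsymbol r),\ell\psi)$ thus has a bounded density with fast polynomial decay. Integrating $1/(|z||z+h\xi|)$ first over $z$ gives a factor $1+|\ln(h|\xi|)|$. Hence

$$\big\langle|\psi(\boldsymbol r)|^{-1}|\psi(\boldsymbol r')|^{-1}\big\rangle_{w_0}\le C(1+|\ln h|).\tag{B2}$$

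For $h>h_0$, the same bound follows from the second map in Eq. (1).

The first integral in Eq. (11) is $\int\alpha_a\circ d\psi$, with $\alpha_a[\eta]=(2\pi)^{-1}\mathrm{Im}\int fF_a\,\eta/\psi\,d^2r$. Its norm is at most $C\int|f|/|\psi|\,d^2r$, which is square integrable under $w_0$ by Eq. (B2). By dominated convergence, $\alpha_a$ converges in $L^2(w_0)$.

We now use the forward-backward method of Lyons and Zheng [30]. To prove convergence in probability, we may cut off $b$ and $S$ outside a large ball, keeping Eqs. (4) and (5). They are then bounded and Lipschitz. For such coefficients and a smooth density, the time-reversed process is a diffusion with the same $\Sigma$ and with drift $-b+\nabla\cdot\Sigma+\Sigma\nabla p/p$ [31].

A Stratonovich integral is the mean of the forward and backward Itô integrals. Apply Doob's inequality to the two martingale parts. The mean absolute value of each drift part is at most $C\int dt\int d\psi\,\|\alpha\|(p+\|\nabla p\|)$. With Eq. (5), any smooth one-form $\alpha$ therefore obeys

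$$\Big\langle\sup_{t_1,t_2}\Big|\int_{t_1}^{t_2}\alpha\circ d\psi\Big|\Big\rangle\le C\,\langle\|\alpha\|^2\rangle_{w_0}^{1/2},\tag{B3}$$

where the times range over a compact interval in $t>0$. Taking $\alpha=\alpha_a-\alpha_{a'}$ proves that $\mathcal H[f]$ exists.

Finally, $\int|\boldsymbol X||\boldsymbol D-\boldsymbol D_a|\,d^2r$ is continuous in time and decreases to zero as $a\to0$. By Dini's theorem, the convergence is uniform. Equation (10) now gives both the existence of $\mathcal J[\boldsymbol X]$ and Eq. (12).

## Appendix C: Change of the charge under a shift of the field

Write $Q=Q_f$. For $\eta\in\mathcal C$, let

$$m(\psi;\boldsymbol r)=\mathrm{Im}\big[(\nabla f\times\nabla\psi)^*\eta\big](\boldsymbol r).$$

We show that, for $0<\|\eta\|\le1$,

$$\big\langle[Q(\psi+\eta)-Q(\psi)]^2\big\rangle_w=\mathcal B_w(\eta)\ln\frac1{\|\eta\|}+O(|w|_*\|\eta\|^2),\tag{C1}$$

where

$$\mathcal B_w(\eta)=\int d^2r\int_0^{2\pi}d\varphi\;G_0,\qquad G_0=\big\langle\delta(\psi(\boldsymbol r))\,\delta(\boldsymbol e\cdot\nabla\psi(\boldsymbol r))\,m(\psi;\boldsymbol r)^2\big\rangle_w .$$

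By linearity, we take $|w|_*=1$.

*Integral representation.* Put $\psi_s=\psi+s\eta$. By Eq. (1) and Sard's theorem, for almost every $\psi$, zero is a regular value of $(\boldsymbol r,s)\mapsto\psi_s(\boldsymbol r)$ and of its restrictions to $s=0,1$. Applying Eq. (10) to this path and letting $a\to0$ gives

$$Q(\psi+\eta)-Q(\psi)=\int_0^1ds\int d^2r\,\delta(\psi_s(\boldsymbol r))\,m(\psi_s;\boldsymbol r).\tag{C2}$$

Up to a sign, $m$ is the Jacobian of $(\psi_s,f)$ with respect to $(\boldsymbol r,s)$. Equation (C2) is thus the integral of $df$ along the nodal curve.

Square Eq. (C2). The pairs of points with $\boldsymbol r=\boldsymbol r'$ do not contribute: either $s=s'$, which is a null set, or $\eta(\boldsymbol r)=0$, so that $m=0$. For $\boldsymbol r\ne\boldsymbol r'$, the constraints are independent by Eq. (1), and the weighted Kac-Rice formula [32] lets us average over $\psi$ first. The estimates below also hold with $|m|$ in place of $m$, which gives absolute convergence.

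Separations $h>h_0$ contribute $O(\|\eta\|^2)$. For $h<h_0$, take $\psi_s$ as the integration variable and set

$$\lambda=s'-s,\qquad \xi=-\lambda\,\eta(\boldsymbol r')/h.$$

The two delta functions become $h^{-2}\delta(\psi(\boldsymbol r))\delta(\ell\psi-\xi)$, while $d^2r'=h\,dh\,d\varphi$. What remains is

$$\int_0^1\!ds\int_0^1\!ds'\int d^2r\int_0^{2\pi}\!d\varphi\int_0^{h_0}\frac{dh}h\,G,\tag{C3}$$

$$G=\int d\psi\,w(\psi-s\eta)\,\delta(\psi(\boldsymbol r))\,\delta(\ell\psi-\xi)\,m(\psi;\boldsymbol r)\,m(\psi+\lambda\eta;\boldsymbol r').$$

*Estimates.* The function $G$ is an integral over an affine subspace of $\mathcal C$. This subspace depends smoothly on $(h,\xi)$ up to $h=0$, and its distance from the origin is comparable to $|\xi|$. The decay of $w$ and $\nabla w$ therefore gives

$$|G-G_0|\le C\|\eta\|^2\big(h+|\xi|+\|\eta\|\big),\qquad |G|\le\frac{C\|\eta\|\,|\eta(\boldsymbol r')|}{1+|\xi|}.\tag{C4}$$

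Split the last integral in Eq. (C3) at $h_1=h_0|\lambda|\|\eta\|$. For $h<h_1$, the second bound gives $|G|\le C\|\eta\|h/|\lambda|$, so this part is $O(\|\eta\|^2)$. For $h>h_1$, we have $|\xi|\le Ch_1/h$, and the first bound gives

$$\int_{h_1}^{h_0}\frac{dh}h\,G=\big[G_0+O(\|\eta\|^3)\big]\ln\frac1{|\lambda|\|\eta\|}+O(\|\eta\|^2).$$

Since $\ln|s-s'|$ is integrable and $\|\eta\|\ln(1/\|\eta\|)$ is bounded, Eq. (C1) follows.

*Dependent shifts.* We also need a bound for shifts that depend on $\psi$. Let $\psi'$ and $\psi''$ be random fields. Suppose that, on an event $\mathcal E$, we have $\|\psi'-\psi''\|\le\epsilon$, and that both laws restricted to $\mathcal E$ have densities at most $cw_0$. Then

$$\big\langle1_{\mathcal E}\,[Q(\psi')-Q(\psi'')]^2\big\rangle\le Cc\,\epsilon^2\ln(2+1/\epsilon).\tag{C5}$$

For $\epsilon>1/2$, this follows from the boundedness of $Q$. Otherwise we use the ball-averaging argument familiar from Sobolev theory [33]. Let $\Lambda(\psi)$ be the average of $|Q(\psi+\eta)-Q(\psi)|$ over $\|\eta\|\le2\epsilon$. Averaging the triangle inequality over the ball of radius $\epsilon$ about $\psi'$ gives

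$$|Q(\psi')-Q(\psi'')|\le2^{\dim\mathcal C}\,[\Lambda(\psi')+\Lambda(\psi'')].$$

Jensen's inequality and Eq. (C1) bound $\langle\Lambda^2\rangle_{w_0}$, which proves Eq. (C5).

## Appendix D: Derivation of Eqs. (18), (21), and (24)

*Gas coupled to a reservoir.* Write $\psi=\psi(t)$ and $\psi'=\psi(t+\tau)$. Introduce the single noise step

$$\psi''=\psi+\sqrt\tau\,\zeta,\qquad \zeta=S(\psi,t)\,[\beta(t+\tau)-\beta(t)]/\sqrt\tau .$$

Given $\psi$, the vector $\zeta$ is a centered Gaussian with covariance $\Sigma(\psi,t)$. Let $w_\zeta(\psi)$ be the joint density of $(\psi,\zeta)$. By Eqs. (4) and (5), $|w_\zeta|_*$ decays faster than any power of $\|\zeta\|$.

Apply Eq. (C1) with $w=w_\zeta$ and $\eta=\sqrt\tau\,\zeta$, and integrate over $\zeta$. The region $\|\zeta\|>\tau^{-1/2}$ contributes $o(\tau)$ because $Q$ is bounded. We find

$$\big\langle[Q(\psi'')-Q(\psi)]^2\big\rangle=\frac\tau2\ln\frac1\tau\int d\zeta\,\mathcal B_{w_\zeta}(\zeta)+O(\tau).\tag{D1}$$

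When $\boldsymbol e\cdot\nabla\psi=0$, we have $\nabla f\times\nabla\psi=(\boldsymbol e\cdot\nabla f)\,\partial_\perp\psi$. The Gaussian average of $m^2$ is then $(\boldsymbol e\cdot\nabla f)^2\mathcal V_{\boldsymbol e}$. The right-hand side of Eq. (D1) thus equals that of Eq. (18).

It remains to replace $\psi''$ by $\psi'$. The moment bounds and the Burkholder-Davis-Gundy inequality give $\langle\|\psi'-\psi''\|^l\rangle\le C_l\tau^l$ for every $l$. The event $\|\psi'-\psi''\|>\tau^{3/4}$ therefore has probability smaller than any power of $\tau$. Both fields have densities at most $Cw_0$, by Eq. (5) for $\psi'$ and by the decay of $w_\zeta$ for $\psi''$. Equation (C5) gives

$$\big\langle[Q(\psi')-Q(\psi'')]^2\big\rangle\le C\tau^{3/2}\ln(1/\tau).$$

The cross term with Eq. (D1) is $O(\tau^{5/4}\ln(1/\tau))$ by the Cauchy-Schwarz inequality. This proves Eq. (18).

*Isolated gas.* The flow $\partial_t\psi=b$ preserves both $\|\psi\|$ and the volume in $\mathcal C$. Hence $p_t$ is smooth and decays faster than any power. Fix $R$ and $\epsilon$. Choose finitely many smooth, compactly supported functions $\kappa_i\ge0$ with $\sum_i\kappa_i\le1$ and with equality for $\|\psi\|\le R$. Take their supports so small that $\|b-b_i\|\le\epsilon$ on each, for some constant $b_i$.

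Select the index $i$ with probability $\kappa_i(\psi)$, and set $\psi''=\psi+\tau b_i$. Applying Eq. (C1) to each weight $p_t\kappa_i$ shows that this step contributes

$$\tau^2\ln(1/\tau)\sum_i\mathcal B_{p_t\kappa_i}(b_i)+O_{R,\epsilon}(\tau^2).$$

For small $\tau$, we have $\|\psi'-\psi''\|\le2\epsilon\tau$, and both densities are at most $Cw_0$, with $C$ independent of $R$ and $\epsilon$. By Eq. (C5), replacing $\psi''$ by $\psi'$ costs at most $C\epsilon^2\tau^2\ln(1/\tau)$ in mean square.

If no index is selected, then $\|\psi\|>R$. On the shell $k\le\|\psi\|<k+1$, the displacement is at most $Ck^3\tau$, and both densities are at most $C_lk^{-l}w_0$. By Eq. (C5), these shells contribute at most $C_l\sum_{k\ge R-1}k^{6-l}\,\tau^2\ln(1/\tau)$.

Divide by $\tau^2\ln(1/\tau)$ and let $\tau\to0$, then $\epsilon\to0$, and then $R\to\infty$. The sum over $i$ tends to the right-hand side of Eq. (21), which proves that equation.

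*Spinor gas.* The charge $Q$ is again bounded, because $\boldsymbol v_s$ is a pointwise convex combination of the component velocities, each of which obeys Eq. (7). Equation (23) gives

$$\|\nabla Q\|\le C\|\psi\|\int\frac{|\nabla f|}{n}\,d^2r.$$

For $z\in\mathbb C^N$ with $N\ge2$, the local integral of $|z|^{-2}|z+h\xi|^{-2}$ is at most logarithmic in $h|\xi|$. The argument for Eq. (B2) therefore yields $\langle\|\nabla Q\|^2\rangle_{w_0}<\infty$.

For fixed $\eta$, almost every segment $\psi+s\eta$ avoids the fields that have a zero, since these have codimension at least two. Integrating $\nabla Q$ along the segment bounds the left-hand side of Eq. (C1) by $C|w|_*\|\eta\|^2$. The argument for Eq. (18), with this bound in place of Eq. (C1), proves Eq. (24).
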